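\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
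\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\grad}{\nabla}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\L}{\Lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}

\title[Unique continuation for the gradient from thick sets]
{Unique continuation for the gradient from thick sets, and Wegner estimates for rough divergence-type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove scale-free unique continuation estimates that bound the gradient of an eigenfunction of $-\div A\grad$ on a cube by its restriction to any set having measure at least $\gamma$ in each unit cell. In the plane nothing beyond uniform ellipticity is required of $A$, and the constant at energy $E$ is $\gamma^{N(1+E)}$. An example shows that the power of $E$ cannot be lowered. For Lipschitz continuous $A$, in any dimension and with no condition on $A$ at the boundary, the constant is $\gamma^{N(1+\sqrt E)}$. Both estimates are uniform down to zero energy and extend to spectral subspaces, in the planar case with a smaller constant.

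As an application we obtain a Wegner estimate for random divergence-type operators that is linear in the volume.
\end{abstract}
\maketitle

\section{Introduction}

Operators of the form $-\div A\grad$ describe classical waves in inhomogeneous media. If the medium is random, one has to know how far an eigenvalue moves when $A$ is increased on a set $S$. To first order this is governed by $\int_S|\grad\psi|^2$, where $\psi$ is the eigenfunction. One therefore needs lower bounds on this integral that do not depend on the size of the system.

For $\psi$ itself, such \emph{scale-free unique continuation estimates} are known for Schr\"odinger operators \cite{RV13,Kle13,NTTV18} and for elliptic operators with Lipschitz coefficients \cite{TV20}. The gradient was treated by Dicke and Veseli\'c \cite[Theorem~2.2]{DV}. If $S$ consists of one $\delta$-ball in each unit cell of a cube $\L_L$ and $\psi$ is a Dirichlet eigenfunction with eigenvalue in $(E_-,E_+)$, $E_->0$, they show that
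\[
\norm{\grad\psi}_{L^2(S)}^2\geq c(E_-)\,\delta^{N(1+E_+^{2/3})}\norm{\psi}_{L^2(\L_L)}^2 .
\]
They assume that $A$ is Lipschitz continuous and satisfies a condition (Dir), which requires certain off-diagonal entries to vanish on the faces of the cube. They single out these two hypotheses as the ones that should be removed.

We remove (Dir) in all dimensions and Lipschitz continuity in the plane. In dimensions $d\geq3$ the latter is impossible by an example of Filonov \cite{Fil01}. At the same time we replace the balls by arbitrary measurable sets, dispense with $E_-$, and pass to spectral subspaces. The optimal power of the energy turns out to depend on the regularity. It is $1/2$ for spectral subspaces of operators with Lipschitz coefficients, and $1$ for eigenfunctions of planar operators with measurable coefficients.

For Lipschitz coefficients, the closest earlier results are the spectral inequalities on measurable sets in \cite{BM23,BM21,LBM24}, where $\psi$ rather than $\grad\psi$ is observed. Like these papers, we use propagation of smallness for gradients, due to Logunov and Malinnikova \cite{LM18}; see \cite{Prop26} for a recent sharpening. In the plane, quasiconformal maps are the classical tool for measurable coefficients \cite{AIM09}. They give strong unique continuation \cite{Ale12}, bounds on the order of vanishing \cite{DW17,LMNN20}, and information on the gradient for the homogeneous equation \cite{AN01}. If $A$ is merely measurable, however, the equation cannot be differentiated, and the cutoff argument of \cite{DV} needs an open set. Our main new ingredient is a lower bound for the gradient on measurable sets, Lemma~\ref{lem:sub}, which uses only the sign of $\div A\grad\psi$.

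The paper is organized as follows. Section~\ref{sec:main} contains the notation and the four main theorems, which are proved in Sections~\ref{sec:ef} to~\ref{sec:lip}. In Section~\ref{sec:app} we apply them to random divergence-type operators.

\section{Notation and the main results}\label{sec:main}

For $L\in\NN_\infty:=\NN\cup\{\infty\}$ let $\L_L=(-L/2,L/2)^d$, and write $\L_r(x)=x+(-r/2,r/2)^d$. We denote by $B(x,r)$ the open ball, abbreviate $B_r=B(0,r)$, and write $\norm{\cdot}_X$ for the norm of $L^2(X)$ and $\norm{\cdot}_p$ for that of $L^p$. Throughout, $A$ is a measurable, real symmetric matrix function on $\L_L$ with
\begin{equation}\label{eq:ellip}\tag{Ellip}
\theta^{-1}|\xi|^2\leq\xi\cdot A(x)\xi\leq\theta|\xi|^2,\qquad x\in\L_L,\ \xi\in\RR^d.
\end{equation}
Only where this is stated do we assume
\begin{equation}\label{eq:lip}\tag{Lip}
|A(x)-A(y)|\leq\theta_{\mathrm{Lip}}|x-y|,\qquad x,y\in\L_L.
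\end{equation}
Let $H=H^L(A)$ be the selfadjoint operator defined by the form $\fh(u,v)=\int\overline{\grad u}\cdot A\grad v$ on $H^1_0(\L_L)$.

\begin{definition}
Let $\gamma\in(0,1/2]$ and $\cJ_L=\{j\in\ZZ^d:\L_1(j)\subset\L_L\}$. A measurable set $S\subset\L_L$ is called \emph{$\gamma$-thick} if $|S\cap\L_1(j)|\geq\gamma$ for all $j\in\cJ_L$.
\end{definition}

The unions of $\delta$-balls considered in \cite{DV} are $c_d\delta^d$-thick. Our first result needs no regularity of $A$.

\begin{theorem}\label{thm:ef}
Let $d=2$ and assume \eqref{eq:ellip}. There is $N=N(\theta)$ such that for all $L\in\NN_\infty$, all $\gamma$-thick sets $S$, all $E\geq0$, and all solutions of $H^L(A)\psi=E\psi$ we have
\[
\norm{\grad\psi}_S^2\geq\gamma^{N(1+E)}\norm{\grad\psi}_{\L_L}^2\geq\theta^{-1}E\,\gamma^{N(1+E)}\norm{\psi}_{\L_L}^2 .
\]
\end{theorem}

With a smaller constant, the gradient estimate holds on entire spectral subspaces.

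\begin{theorem}\label{thm:sp}
Let $d=2$ and assume \eqref{eq:ellip}. There is $N=N(\theta)$ such that for all $L\in\NN_\infty$, all $\gamma$-thick sets $S$, all $E\geq0$, and all $\psi\in\Ran\indic_{[0,E]}(H^L(A))$ we have
\[
\norm{\grad\psi}_S^2\geq\exp\Bigl(-N(1+E)^2\log^{20}\frac{2+E}{\gamma}\Bigr)\norm{\grad\psi}_{\L_L}^2 .
\]
\end{theorem}

In Theorem~\ref{thm:ef} one cannot replace $1+E$ by $1+E^\beta$ for any $\beta<1$, even if $S$ is a fixed disc.

\begin{theorem}\label{thm:opt}
Let $d=2$ and $\beta\in(1/2,1)$. There are $\theta,C>0$, a disc $B\subset\L_1$, matrix functions $A_n$ satisfying \eqref{eq:ellip}, and eigenfunctions $\psi_n$ of $H^1(A_n)$ with eigenvalues $E_n\to\infty$, such that
\[
\norm{\grad\psi_n}_B^2\leq C\exp(-E_n^\beta)\norm{\grad\psi_n}_{\L_1}^2 .
\]
\end{theorem}

For Lipschitz coefficients every dimension is allowed.

\begin{theorem}\label{thm:lip}
Let $d\in\NN$ and assume \eqref{eq:ellip} and \eqref{eq:lip}. There is $N=N(d,\theta,\theta_{\mathrm{Lip}})$ such that for all $L\in\NN_\infty$, all $\gamma$-thick sets $S$, all $E\geq0$, and all $\psi\in\Ran\indic_{[0,E]}(H^L(A))$ we have
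\[
\norm{\grad\psi}_S^2\geq\gamma^{N(1+\sqrt E)}\norm{\grad\psi}_{\L_L}^2 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:lip} is optimal up to the value of $N$. Take $A=\Id$, $L=1$, $\psi=\prod_i\sin^{2n+1}(2\pi x_i)$, and for $S$ a small ball around the origin.
\item For $d\geq3$ there are compactly supported eigenfunctions with coefficients that are H\"older continuous of every order below one \cite{Fil01}. After a dilation the support misses $S$, so \eqref{eq:lip} cannot be dropped there.
\item As $E\to0$, the factor $E$ in Theorem~\ref{thm:ef} is optimal, since $\norm{\grad\psi}^2_{\L_L}\leq\theta E\norm{\psi}^2_{\L_L}$. The constant in \cite{DV} is of order $E^2$.
\item We do not claim that the constant in Theorem~\ref{thm:sp} is optimal. Also, $\theta$ depends on $\beta$ in Theorem~\ref{thm:opt}, and we do not determine the best power of $E$ for a fixed $\theta$.
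\end{enumerate}
\end{remark}

Since $H$ commutes with complex conjugation, we may assume that $\psi$ is real. For finite $L$ we extend functions to $\RR^d$ by repeated odd reflection, and $A$ by conjugating with the reflections. This preserves \eqref{eq:ellip}, and $-\div A\grad v=Hv$ then holds weakly on $\RR^d$ for every $v$ in the domain of $H$.

\section{Proof of Theorem~\ref{thm:ef}}\label{sec:ef}

In this section and the next we identify $\RR^2$ with $\CC$ and put $\cL=\div A\grad$. Constants $C,c>0$ depend only on $\theta$ and may change from line to line. As $\gamma\leq1/2$, constant factors can be absorbed in powers of $\gamma$. Translations and dilations preserve \eqref{eq:ellip}, and we keep the symbol $\cL$ after applying them. We write $\cC f=f*(\pi z)^{-1}$ for the Cauchy transform.

Let $\cD(B_r)$ be the space of real $u\in H^1(B_r)$ with $\cL u\in L^2(B_r)$, and let $[u]_r=\norm{u}_{B_r}+\norm{\cL u}_{B_r}$. The estimates of Caccioppoli and De Giorgi \cite[Chapter~8]{GT01} give, for some $\alpha=\alpha(\theta)>0$,
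\begin{equation}\label{eq:DG}
\sup_{B_{r/2}}|u|+r^\alpha|u|_{C^\alpha(B_{r/2})}+\norm{\grad u}_{B_{r/2}}\leq C\bigl(r^{-1}\norm{u}_{B_r}+r\norm{\cL u}_{B_r}\bigr).
\end{equation}

\subsection{Adapted coordinates}
The following change of variables is classical. It depends on $u$, but the constants do not.

\begin{lemma}\label{lem:qc}
There are $R\geq4$ and $\eps_0\in(0,1/4]$, depending only on $\theta$, such that for each $u\in\cD(B_R)$ there is a quasiconformal map $\chi\colon\CC\to\CC$ with $\chi(0)=0$ and the following properties. Put $\tilde u=u\circ\chi^{-1}$, $\chi_*f=(f\circ\chi^{-1})\det D\chi^{-1}$, and $p_0=1/(1-\eps_0)$.
\begin{enumerate}[(a)]
\item $\chi(B_2)\subset B_{1/20}$ and $B_3\subset\chi(B_{R/2})$.
\item $\chi|_{B_R}$ and its inverse are H\"older continuous with constants depending only on $\theta$, and $c|X|^C\leq|\chi(X)|\leq C|X|^c$ for measurable $X\subset B_R$.
\item $\Delta\tilde u=\chi_*\cL u$, and $c\norm{\grad u}_X\leq\norm{\grad\tilde u}_{\chi(X)}\leq C\norm{\grad u}_X$ for measurable $X\subset B_R$.
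\item $\norm{\chi_*f}_1=\norm{f}_1$ and $\norm{\chi_*f}_{p_0}\leq C\norm{f}_2$ for $f\in L^2(B_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $\grad u\neq0$, write $A=\bigl(\begin{smallmatrix}a&b\\b&*\end{smallmatrix}\bigr)$ in an orthonormal frame whose first vector is parallel to $\grad u$, and replace the last entry by $(1+b^2)/a$. Elsewhere in $\CC$ take the identity. The resulting matrix $\tilde A$ is uniformly elliptic, $\det\tilde A=1$, and $\tilde A\grad u=A\grad u$. By the measurable Riemann mapping theorem there is a quasiconformal $\chi$ fixing $0$ and $1$ with $D\chi\,\tilde A\,D\chi^T=\det D\chi\cdot\Id$. A change of variables gives (c).

Normalized quasiconformal maps with a given bound on the dilatation, and their inverses, are uniformly H\"older continuous on bounded sets. Their Jacobians are uniformly bounded in $L^q_{\mathrm{loc}}$ for some $q>1$; see \cite{AIM09} for all of this. This gives (b), and (a) after multiplying $\chi$ by a constant. Finally, $\int|\chi_*f|^p\leq\norm{f}_2^p\bigl(\int_{\chi(B_R)}(\det D\chi^{-1})^{p/(2-p)}\bigr)^{1-p/2}$ by H\"older's inequality, which gives (d).
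\end{proof}

\subsection{Lower bounds for the gradient}
The next lemma takes the place of \cite[Lemma~3.1]{DV}. Its proof is a variant of the mean porosity argument of \cite{KR97}.

\begin{lemma}\label{lem:sub}
Let $u\in\cD(B_R)$ satisfy $\cL u\geq1$ and $\norm{\grad u}_{B_R}\leq K$, where $K\geq1$. If $X\subset B_1$ and $|X|\geq\gamma$, then
\[
\norm{\grad u}_X\geq(\gamma/K)^C\qquad\text{and}\qquad\sup_X|u|\geq(\gamma/K)^C .
\]
\end{lemma}

\begin{proof}
Let $q=\partial\tilde u$ and $\mu=\dbar q=\frac14\chi_*\cL u\geq0$. By Lemma~\ref{lem:qc}, the first inequality follows once we show that $Z=\{z\in\L_1:|q(z)|\leq t\}$ satisfies
\begin{equation}\label{eq:sublevel}
|Z|\leq C(Kt)^c\qquad\text{for all }t>0.
\end{equation}
We may assume $|Z|>0$. For a dyadic subsquare $Q$ of $\L_1$ with side $r$, put $a(Q)=\int_{3Q}|q|$, where $3Q\subset B_3$ is the concentric dilate. Testing $\dbar q=\mu$ with a cutoff function gives
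\begin{equation}\label{eq:mass}
\int_{2Q}\mu\leq Ca(Q)/r .
\end{equation}
Since $\int_Q\mu\geq|\chi^{-1}(Q)|/4$, there is $m=m(\theta)\geq1$ with $cr^m\leq a(Q)\leq CK$.

Let $0<\beta\leq1/(24m)$, to be fixed below. The quantity $|Z\cap Q|\,r^{2m\beta-2}a(Q)^{-\beta}$ is at most $Cr^{m\beta}$, so it attains its maximum at some square $Q_0$, of side $r_0$. Comparing with $\L_1$ we get $|Z|\leq C(Kr_0^m)^\beta$. It therefore suffices to prove
\begin{equation}\label{eq:extremal}
a(Q_0)\leq Ctr_0^2 .
\end{equation}
Rescale so that $Q_0$ has side $1$ and $a(Q_0)=1$. Then $|q|\leq t'$ on $Z$, where $t'$ is the original value of $tr_0^2/a(Q_0)$. Let $\sigma$ be normalized Lebesgue measure on $Z\cap Q_0$. By maximality, every dyadic $Q\subset Q_0$ of side $s$ satisfies
\begin{equation}\label{eq:frostman}
\sigma(Q)\leq s^{2-2m\beta}a(Q)^\beta\leq s^{2-2m\beta}.
\end{equation}
Put $b=\int_{Q_0}|q|$. Four of the sixteen squares of side $1/4$ have $3Q\subset Q_0$. Summing \eqref{eq:frostman} over all sixteen gives $1\leq4^{2m\beta}(3+b^\beta)/4$. Hence $b^\beta\geq1-12m\beta$, and $b\geq\e^{-24m}$ independently of $\beta$.

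By \eqref{eq:mass}, the function $q-\cC(\mu\indic_{2Q_0})$ is holomorphic with $L^1$-norm at most $C$ on $2Q_0$, and so is Lipschitz on $Q_0$. Thus for almost all $z,z'$ in a common subsquare of side $s$,
\[
|q(z')|\leq|q(z)|+Cs^{1/4}\bigl(1+I(z)+I(z')\bigr),\qquad I(z)=\int_{2Q_0}\frac{\mu(\zeta)\dd\zeta}{|z-\zeta|^{5/4}} .
\]
As $2-2m\beta\geq3/2$, \eqref{eq:mass} and \eqref{eq:frostman} imply $\int I\dd\sigma+\int_{Q_0}I\leq C$. Given a dyadic $s$, we can take $\beta$ so small that \eqref{eq:frostman} and $\sigma(Q_0)=1$ force $\sigma(Q)\geq s^2/2$ for all squares of side $s$. Average over $z\in Q$ with respect to $\sigma$, integrate over $z'\in Q$, and sum over $Q$. This yields $b\leq t'+Cs^{1/4}$. Fixing first $s$ and then $\beta$, we get $t'\geq\e^{-24m}/2$, which is \eqref{eq:extremal}.

For the second inequality let $t=\sup_X|u|$, and let $\eta\geq0$ be a cutoff function in $B_2$ that equals $1$ on $B_1$. Testing the equation with $\eta\max\{-t,\min\{u,t\}\}$ gives $\norm{\grad u}_X^2\leq Ct\bigl(K+\int\eta\,\cL u\bigr)\leq CtK$.
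\end{proof}

\begin{corollary}\label{cor:grad}
Let $u\in\cD(B_R)$, $\norm{\grad u}_{B_R}\leq1$ and $g=\cL u$. Let $X\subset B_1$ with $|X|\geq\gamma$.
\begin{enumerate}[(a)]
\item If $g\in\cD(B_R)$, $[g]_R\leq K$, and $|g|\geq t$ on $X$, where $0<t\leq1\leq K$, then $\norm{\grad u}_X\geq(\gamma t/K)^C$.
\item For each $c_0>0$ there is $C_0=C_0(\theta,c_0)$ such that $\norm{\grad u}_{B_2}\geq c_0$ and $\norm{g}_{B_R}\leq\gamma^{C_0}$ imply $\norm{\grad u}_X\geq\gamma^{C_0}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By \eqref{eq:DG} there is $r=(t/2K)^C$ such that $g$ has one sign and $|g|\geq t/2$ on $B(x,Rr)$ for every $x\in X$. Choose $x\in X$ with $|X\cap B(x,r)|\geq c\gamma r^2$, and apply Lemma~\ref{lem:sub} to $\pm2u(x+r\,\cdot)/(tr^2)$.

(b) On $B_3$ write $\partial\tilde u=h+k$ with $k=\frac14\cC(\indic_{B_3}\chi_*g)$ and $h$ holomorphic. By Young's inequality $\norm{k}_{B_3}\leq C\gamma^{C_0}$. For large $C_0$ we thus have $\norm{h}_{B_3}\leq C$ and $\norm{h}_{B_{1/20}}\geq cc_0$. Cartan's estimate gives $|\{z\in B_1:|h|<s\}|\leq C's^{1/C'}$ with $C'=C'(\theta,c_0)$. Hence $\norm{h}_{\chi(X)}\geq\gamma^{C''}$ with $C''=C''(\theta,c_0)$, and the claim follows if $C_0$ is large enough.
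\end{proof}

\subsection{A Remez-type inequality}
To use part (a) we need to know that $|g|$ is not too small on most of $X$. We derive this from a Carleman estimate whose weight is adapted to the potential. Planar Carleman weights containing a polynomial go back to \cite{DF90}.

\begin{lemma}\label{lem:carl}
Let $0<\eps\leq1/4$, $p=1/(1-\eps)$, $0\leq V\in L^p(\CC)$ and $\tau\geq C(1+\eps^{-3}\norm{V}_p)$. There is a positive measure $\nu$ on $B_2$, with bounded density and mass at most $\tau$, whose potential $\phi=\nu*\log|\cdot|$ satisfies $|\phi|\leq\tau/10$ on $B_2$ and has the following property. Let $P\neq0$ be a holomorphic polynomial and $w=\e^\phi/|P|$. If $v\in W^{2,p}(\CC)$ is real, is supported in $\overline{B_1}\setminus P^{-1}(0)$, and satisfies $|\Delta v|\leq V|v|+f$, then
\[
\norm{wv}_\infty\leq C\eps^{-1}\norm{wf}_{L^p(\supp v)} .
\]
\end{lemma}

\begin{proof}
With a small absolute constant $c_1$, put
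\[
\ell(z)=\max\bigl\{s\in(0,1]:s^{2\eps}\norm{V}_{L^p(B(z,s))}\leq c_1\eps\bigr\}.
\]
This function is $1$-Lipschitz and bounded below. If $\ell(z)<1$, equality holds in its definition. Hence $\ell^{-2}\leq1+C\eps^{-1}(\mathcal MV^p)^{1/p}$, where $\mathcal M$ is the maximal operator. By the weak $(1,1)$ inequality, the decreasing rearrangement of $\ell^{-2}$ is at most $1+C\eps^{-1}\norm{V}_p\,t^{\eps-1}$. Let $\nu$ have density $\Gamma\ell^{-2}/2\pi$ on $B_2$, where $\Gamma$ is a large absolute constant. Integrating the rearrangement against $1+|\log t|$ over $(0,4\pi)$ gives the bounds on $\nu$ and $\phi$.

Put $D_z=B(z,\ell(z)/4)$ and $N_{q,a}(g)=\sup_z\ell(z)^{a-2/q}\norm{\e^\phi g}_{L^q(D_z)}$. We claim that
\begin{equation}\label{eq:dbar}
N_{q,a}(g)\leq C\eps^{-1/2}N_{r,a+1}(\dbar g)\qquad\text{if }\ \frac1r-\frac1q=\frac{1-\eps}2,\quad a\in\{0,1\},
\end{equation}
for $g\in W^{1,r}$ supported in $\overline{B_1}$, with $C$ independent of $c_1$. The left side is finite by Sobolev's embedding.

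Suppose that $D_z$ meets $\overline{B_1}$. Write $l=\ell(z)$ and $D=B(z,l/2)\subset B_2$. On $D$ we have $\frac49\Gamma\leq l^2\Delta\phi\leq4\Gamma$. So $\phi=\log|F|-G$ on $D$, where $F$ is holomorphic without zeros, $G=0$ on $\partial D$, and
\[
\frac{\Gamma}{36}\leq\frac{G(\zeta)}{1-4|\zeta-z|^2/l^2}\leq\frac\Gamma4
\]
by the maximum principle. In particular $G\geq\Gamma/48$ on $D_z$, and $G\leq\Gamma/200$ where $|\zeta-z|\geq0.99\,l/2$. Let $\eta\in C_c^\infty(D)$ equal $1$ for $|\zeta-z|\leq0.99\,l/2$, with $0\leq\eta\leq1$ and $|\grad\eta|\leq C/l$. From $\eta Fg=\cC(\eta F\dbar g+Fg\,\dbar\eta)$ we obtain on $D_z$
\[
\e^\phi|g|\leq\e^{\Gamma/4}\,|\cdot|^{-1}*\bigl(\indic_D\e^\phi|\dbar g|\bigr)+C\e^{-\Gamma/100}\,l^{-2}\int_D\e^\phi|g| .
\]
The norm of $|\cdot|^{-1}$ in $L^{2/(1+\eps)}(B_l)$ is at most $C\eps^{-1/2}l^\eps$, and $D$ is covered by a bounded number of discs $D_{z'}$ with $z'\in D$. Young's and H\"older's inequalities now give
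\[
N_{q,a}(g)\leq C\e^{\Gamma/4}\eps^{-1/2}N_{r,a+1}(\dbar g)+C\e^{-\Gamma/100}N_{q,a}(g).
\]
This proves \eqref{eq:dbar} for large $\Gamma$.

Apply \eqref{eq:dbar} to $v/P$ and to $\partial v/P$. Since $|\dbar v|=|\partial v|$,
\begin{align*}
\norm{wv}_\infty\leq C\eps^{-1/2}N_{2p,1}(\partial v/P)&\leq C\eps^{-1}N_{p,2}(\Delta v/P)\\
&\leq Cc_1\norm{wv}_\infty+C\eps^{-1}\norm{wf}_{L^p(\supp v)}.
\end{align*}
The first term is absorbed if $c_1$ is small.
\end{proof}

We only use monic polynomials $P$ of degree $\tau\in\NN$ with zeros in $B_{1/20}$. For these
\begin{equation}\label{eq:weight}
w\geq9^\tau\ \text{ on }B_{1/20},\qquad w\leq3^\tau\ \text{ on }\overline{B_1}\setminus B_{1/2}.
\end{equation}
If $0<\eps\leq\eps_0$ and $V\in L^2(B_R)$, then by Lemma~\ref{lem:qc}(d) and interpolation, Lemma~\ref{lem:carl} applies to $\chi_*V$ as soon as
\begin{equation}\label{eq:tau}
\tau\geq C\bigl(1+\eps^{-3}\norm{V}_1^{1-\eps/\eps_0}\norm{V}_2^{\eps/\eps_0}\bigr).
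\end{equation}

\begin{proposition}\label{prop:remez}
Let $u\in\cD(B_R)$ satisfy $[u]_R\leq1$ and $|\cL u|\leq V|u|+f$, where $0\leq V,f\in L^2(B_R)$. Let $\eps\in(0,\eps_0]$ and $\tau\in\NN$ satisfy \eqref{eq:tau}. If $X\subset B_2$ and $|X|\geq\gamma$, then
\[
\sup_{B_2}|u|\leq C\eps^{-1}\Bigl(\gamma^{-C\tau}\bigl(\sup_X|u|+\norm{f}_2\bigr)^{1/4}+3^{-\tau}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $r>0$ with $r^2\geq\sup_X|u|+\norm{f}_2$. We prove the bound with $r^{1/2}$ in place of the fourth root. Put $\tilde X=\chi(X)$, $\tilde\gamma=|\tilde X|\geq\gamma^C$ and $s=(\tilde\gamma/2\pi\tau)^{1/2}$. By \eqref{eq:DG} we may assume $4r<s$.

The Calder\'on--Zygmund inequality gives $\norm{\tilde u}_{W^{2,p_0}(B_2)}\leq C$. Consider the set $Y$ of all $z\in\tilde X$ with
\[
|\tilde X\cap B(z,2r)|\geq c\tilde\gamma r^2\qquad\text{and}\qquad\int_{B(z,2r)}|D^2\tilde u|^{p_0}\leq Cr^2/\tilde\gamma .
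\]
For suitable constants $|Y|\geq\tilde\gamma/2$. Indeed, use a grid of mesh $r$ for the first condition and Chebyshev's inequality for the second. For $z\in Y$, the Sobolev--Poincar\'e inequality provides an affine function $a$ with $\sup|\tilde u-a|+\norm{\grad(\tilde u-a)}_2\leq\gamma^{-C}r^2$ on $B(z,2r)$. Then $|a|\leq\gamma^{-C}r^2$ on a subset of relative measure $c\tilde\gamma$, and hence, with a larger $C$, on the whole disc. Thus
\begin{equation}\label{eq:node}
\sup_{B(z,2r)}|\tilde u|+\norm{\grad\tilde u}_{B(z,2r)}\leq\gamma^{-C}r^2,\qquad z\in Y.
\end{equation}

Since $|Y|\geq\tau\pi s^2$, there are points $z_1,\dots,z_\tau\in Y$ at mutual distances at least $s$. Let $P(\zeta)=\prod_k(\zeta-z_k)$. For $k\geq2$, the $k$-th nearest of these points to any $\zeta$ is at distance at least $cs\sqrt k$. Outside the discs $B(z_k,r)$ we therefore have $|P|\geq r(cs)^{\tau-1}\sqrt{\tau!}\geq r\gamma^{C\tau}$.

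Let $\eta$ be a cutoff function that vanishes on these discs and outside $B_1$, and equals $1$ on $B_{1/2}\setminus\bigcup_kB(z_k,2r)$. Then $v=\eta\tilde u$ satisfies
\[
|\Delta v|\leq(\chi_*V)|v|+\chi_*f+|2\grad\eta\cdot\grad\tilde u+\tilde u\Delta\eta| .
\]
By \eqref{eq:node}, the last term has $L^p$-norm at most $\gamma^{-C}r^{2/p}\leq\gamma^{-C}r^{3/2}$ on each $B(z_k,2r)$. On $B_1\setminus B_{1/2}$ its norm is at most $C$. Lemma~\ref{lem:carl} gives $\norm{wv}_\infty\leq C\eps^{-1}(\gamma^{-C\tau}r^{1/2}+3^\tau)$. Together with \eqref{eq:weight} and \eqref{eq:node} this bounds $\tilde u$ on $B_{1/20}\supset\chi(B_2)$, as required.
\end{proof}

\subsection{Conclusion}\label{ss:reduction}
We begin with a reduction that serves for Theorem~\ref{thm:sp} as well. Let $0\neq\psi\in\Ran\indic_{[0,E]}(H)$, $M=4(1+E)$ and $u_k=M^{-k}H^k\psi$. Then $-\cL u_k=Mu_{k+1}$, and $\norm{u_k}_{\L_L}^2\leq16^{-k}\fh(\psi,\psi)$ for $k\geq1$. For $j\in\cJ_L$ put
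\[
b_j=\norm{\grad u_0}_{B(j,R^2)}^2+\sum_{k\geq1}4^k\norm{u_k}_{B(j,R^2)}^2 .
\]
Then $\sum_jb_j\leq C\norm{\grad\psi}_{\L_L}^2$. Call $j$ \emph{good} if $\norm{\grad\psi}_{B(j,2)}^2\geq c_0^2b_j>0$. The discs $B(j,2)$ cover $\L_L$. So for small $c_0=c_0(\theta)$, the sum of $b_j$ over the good $j$ is at least $\frac12\norm{\grad\psi}_{\L_L}^2$.

It thus suffices to bound $\norm{\grad\psi}_{S\cap\L_1(j)}^2/b_j$ from below for good $j$. We translate $j$ to $0$, normalize $b_j=1$, and let $X\subset\L_1$ be the translate of $S\cap\L_1(j)$. If $M\norm{u_1}_{B_R}\leq\gamma^{C_0}$, Corollary~\ref{cor:grad}(b) gives $\norm{\grad u_0}_X\geq\gamma^{C_0}$, which is enough for both theorems. From now on we assume
\begin{equation}\label{eq:case}
M\norm{u_1}_{B_R}>\gamma^{C_0}.
\end{equation}
Note that $g=\cL u_0=-Mu_1$ satisfies $[g]_R\leq M^2$.

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Here $g=-Eu_0$. Put $m=\sup_{B_R}|u_0|$. By \eqref{eq:DG} we have $c_0\leq CMm$. By \eqref{eq:DG} and Poincar\'e's inequality, the oscillation of $u_0$ on $B_{R^2/2}$ is at most $CM$. Hence $u(x)=u_0(Rx/2)$ satisfies $[u]_R\leq CM^3m$ and $\sup_{B_2}|u|=m$.

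Apply Proposition~\ref{prop:remez} to $u/[u]_R$ with $V=R^2E/4$, $f=0$, $\eps=\eps_0$ and $\tau=\lceil CM\rceil$. For large $C$ the term $3^{-\tau}$ is absorbed. So $\sup_{X'}|u_0|\geq\gamma^{CM}m$ for every $X'\subset X$ with $|X'|\geq\gamma/2$. By \eqref{eq:case}, $Em\geq\gamma^C$. Consequently $|g|\geq\gamma^{CM}$ on a subset of $X$ of measure at least $\gamma/2$, and Corollary~\ref{cor:grad}(a) gives $\norm{\grad u_0}_X\geq\gamma^{CM}$. The second inequality of the theorem follows from $\fh(\psi,\psi)=E\norm{\psi}^2_{\L_L}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sp}}\label{sec:sp}

Now $u_1$ satisfies no scalar differential inequality, but the sequence $U=(u_k)_{k\geq1}$ satisfies $|\cL U|\leq M|U|$, where $|\cdot|$ is the norm of $\ell^2$. We first show that $|U|$ is not too small on most of $X$, and then descend from some $u_k$ to $u_1$. Since the coordinates of Lemma~\ref{lem:qc} depend on the function, we pass to a random linear combination of the components.

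\subsection{A three-ball inequality for sequences}
Let $U$ be any sequence in $\cD(B_R)$ with square summable $H^1$-norms. Put $\rho=|U|$ and assume $|\cL U|\leq M\rho$ for some $M>0$. By \eqref{eq:DG}, $\rho$ is continuous. Let $u=\sum_k\xi_ku_k$ with independent standard Gaussian variables $\xi_k$. Then $u(x)$ is Gaussian with variance $\rho(x)^2$, and for $r\leq R$ and $\sigma>0$,
\begin{equation}\label{eq:gauss}
\EE\,[u]_r^2\leq2(1+M^2)\norm{\rho}_{B_r}^2,\qquad\EE\,|\{|u|<\sigma\rho\}|\leq C\sigma .
\end{equation}

\begin{lemma}\label{lem:proj}
Let $T\geq3$. With probability at least $9/10$ we have $|\cL u|\leq V|u|+f\rho$, where $V,f\geq0$ and
\[
V\leq MT,\qquad\norm{V}_1\leq CM\log T,\qquad\norm{f}_2\leq CMT^{-1/4}.
\]
In this case \eqref{eq:tau} holds for $\eps=\eps_0/\log T$ and $\tau\geq C(1+M\log^4T)$.
\end{lemma}

\begin{proof}
Where $\rho=0$ we have $\cL u=0$, and we put $V=f=0$. Elsewhere $\cL u(x)/u(x)$ has the law of $a+b\xi/\xi'$, with $a^2+b^2\leq M^2$ and independent standard Gaussians $\xi,\xi'$. So $\PP(|\cL u|>Mt|u|)\leq C/t$. Put $V=\min\{|\cL u/u|,MT\}$ and $f=\rho^{-1}|\cL u|\indic_{\{|\cL u|>MT|u|\}}$. Then $\EE V\leq CM\log T$, and $\EE f^2\leq CM^2T^{-1/2}$ by the Cauchy--Schwarz inequality. Now use Markov's inequality.
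\end{proof}

We also need a quantitative form of the classical $\cos\pi\rho$ argument.

\begin{lemma}\label{lem:circle}
Let $\phi$ be as in Lemma~\ref{lem:carl}, with $\tau\geq2$. For all $z\in\CC$ and $b>0$ there is $s\in[\tau^{-3}b,b]$ such that $\phi\geq\phi(z)-C$ on $\partial B(z,s)$.
\end{lemma}

\begin{proof}
On this circle $\phi-\phi(z)\geq m(s):=\int\log\bigl|1-s/|z-\zeta|\bigr|\dd\nu(\zeta)$. Put $a=\tau^{-3}b$ and $k_t(s)=s^{-3/2}\log|1-s/t|$. If $t\leq a/2$, then $k_t\geq0$ on $[a,b]$. For every $t$, the function $k_t$ has integral zero over $(0,\infty)$ and changes sign once, from negative to positive, so $\int_a^\infty k_t\geq0$. For $t>a/2$ we therefore get
\[
\int_a^bk_t\geq-\int_b^\infty s^{-3/2}\log(2s/a)\dd s\geq-Cb^{-1/2}\log\tau .
\]
Thus $\int_a^bm(s)s^{-3/2}\dd s\geq-C\tau b^{-1/2}\log\tau\geq-C\int_a^bs^{-3/2}\dd s$.
\end{proof}

\begin{proposition}\label{prop:sys}
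There is $C_1=C_1(\theta)$ such that if $M\geq1$, $0<\delta\leq1/2$, $\tau\in\NN$ and $\tau\geq C_1M\log^4(\tau/\delta)$, then
\[
\sup_{B_2}\rho\leq\delta^{-C\tau}\norm{\rho}_{B_\delta}+2^{-\tau}\norm{\rho}_{B_R}.
\]
\end{proposition}

\begin{proof}
Put $\kappa=\delta/\tau$. For large $C_1$, the number $\kappa$ is small and $M\leq1/\kappa$. Let $\sigma=\kappa^a$ and $T=\kappa^{-4a-8}$, where $a=a(\theta)$ is fixed below, before $C_1$. By \eqref{eq:gauss} there is a realization $u$ as in Lemma~\ref{lem:proj} with $|\{|u|<\sigma\rho\}|\leq C\sigma$ and $[u]_r\leq CM\norm{\rho}_{B_r}$ for $r\in\{\delta,R\}$.

Let $\chi$ belong to $u$, and let $w$ be the weight of Lemma~\ref{lem:carl} for $\chi_*V$ and $P=\zeta^\tau$. Choose $r=\delta^C$ with $\overline{B_{2r}}\subset\chi(B_{\delta/2})$, and set
\[
\Omega=\overline{B_1}\setminus B_r,\quad\tilde\rho=\rho\circ\chi^{-1},\quad\fm=\max_\Omega w\tilde\rho,\quad\fb=\delta^{-C\tau}\norm{\rho}_{B_\delta}+3^\tau\norm{\rho}_{B_R}.
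\]
Outside $\Omega'=B_{1/2}\setminus B_{2r}$, both $w|\tilde u|$ and $w\tilde\rho$ are at most $CM\fb$ on $\Omega$, by \eqref{eq:DG} and \eqref{eq:weight}. Apply Lemma~\ref{lem:carl} to $\eta\tilde u$, where $\eta$ is supported in $\Omega$ and equals $1$ on $\Omega'$. Estimating the terms with derivatives of $\eta$ by \eqref{eq:DG}, we get
\begin{equation}\label{eq:sys1}
\max_\Omega w|\tilde u|\leq CM\log T\,\bigl(T^{-1/4}\fm+\fb\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:sys2}
\fm\leq C\sigma^{-1}\max_\Omega w|\tilde u|+CM\fb .
\end{equation}
We may assume that $\fm>0$ is attained at a point $z=\chi(x_0)\in\Omega'$. In the proof of \eqref{eq:sys2}, no constant depends on $a$.

Choose $b=\kappa^C\leq r/\tau$ such that $\chi^{-1}(B(z,b))$ has diameter at most $\kappa$. On $B(z,b)$ the function $|\zeta|^{-\tau}$ varies by a bounded factor. By Lemma~\ref{lem:circle} and the choice of $z$, there is $s\in[\tau^{-3}b,b]$ such that $\rho\leq C\rho(x_0)$ on the boundary of $\omega=\chi^{-1}(B(z,s))$. The maximum principle, applied to $\langle U,e\rangle$ for unit vectors $e\in\ell^2$, gives $\sup_\omega\rho\leq C\rho(x_0)+C\kappa^2M\sup_\omega\rho$. Hence $\sup_\omega\rho\leq C\rho(x_0)$.

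The set $\omega$ contains a disc $B(x_0,\kappa^C)$. The H\"older estimate in \eqref{eq:DG}, for $e=U(x_0)/\rho(x_0)$, then shows that $\tilde\rho\geq\rho(x_0)/2$ on a disc $D=B(z,\kappa^C)\subset B(z,s)$. By the choice of $z$ again, $\e^\phi\leq C\e^{\phi(z)}$ on $D$. On the other hand $\e^\phi$ is subharmonic, so its mean over $D$ is at least $\e^{\phi(z)}$. Therefore $\e^\phi\geq\e^{\phi(z)}/2$, and thus $w\tilde\rho\geq c\fm$, on a subset of $D$ of measure at least $c|D|$. Its preimage under $\chi$ has measure at least $\kappa^C$, which exceeds $C\sigma$ if $a$ is large. So it contains a point with $|u|\geq\sigma\rho$, and \eqref{eq:sys2} follows.

Since $\sigma^{-1}MT^{-1/4}\leq\kappa$, \eqref{eq:sys1} and \eqref{eq:sys2} give $\fm\leq\kappa^{-C}\fb\leq(3/2)^\tau\fb$ for large $C_1$. We conclude by \eqref{eq:weight} on $B_{1/20}\cap\Omega$ and by \eqref{eq:DG} on $B_r$.
\end{proof}

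\subsection{Descent}
For a square $Q$ with center $x$ and side $r$, let $Q^*=B(x,Rr)$. We call $u$ \emph{$a$-flat} on $Q$ if there is $b\in\RR$ with $|b|\geq a$ and $|u-b|\leq|b|/2$ on $Q^*$. The point of the next lemma is that only the logarithm of $\sup|u|$ enters.

\begin{lemma}\label{lem:flat}
Let $K\geq2$ and $u\in\cD(B_R)$ with $1\leq\cL u\leq3$ and $|u|\leq\e^K$. Then $\L_1$ can be divided into congruent squares of side at least $K^{-C}$ such that $u$ is $K^{-C}$-flat on all but a proportion $1/K$ of them.
\end{lemma}

\begin{proof}
Let $\cL v=0$ with $v-u\in H^1_0(B_R)$, so that $|u-v|\leq C$. Let $\chi$ belong to $v$. Then $\tilde v$ is harmonic and bounded by $C\e^K$ on $B_3$. A Taylor polynomial $P$ of $\tilde v$ of degree at most $CK$ therefore satisfies $|u-P\circ\chi|\leq C$ on $B_2$.

A polynomial $p$ of degree $m$ in one real variable satisfies $|p'|\leq\mu|p|$ outside a set of length $2m^2/\mu$, as one sees from the partial fractions of $p'/p$. Apply this on horizontal and vertical lines to all derivatives of $P$. Outside a subset of $B_1$ of measure $CK^4/\mu$ we obtain $|\partial^\beta P(z)|\leq\mu^{|\beta|}|P(z)|$ for all multi-indices $\beta$. For such $z$ we have $|P-P(z)|\leq|P(z)|/4$ on $B(z,c/\mu)$.

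Take $\mu=K^C$ and divide $\L_1$ into squares whose side $r_1$ is comparable to a sufficiently high power of $1/K$. By Lemma~\ref{lem:qc}(b), all but a proportion $1/(2K)$ of these squares $Q$ admit a number $b$ with $|u-b|\leq|b|/4+C_2$ on $2Q^*$, where $C_2=C_2(\theta)\geq1$. If $|b|\geq4C_2$, then $u$ is $1$-flat on $Q$ and on its small subsquares. Otherwise $|u|\leq6C_2$ on $2Q^*$. Then \eqref{eq:DG} and Lemma~\ref{lem:sub}, rescaled to $Q$, show that $|u|\geq K^{-C}$ outside a subset of $Q$ of measure $|Q|/(2K)$. Subdivide all squares once more, by a sufficiently high power of $1/K$. By \eqref{eq:DG}, $u$ is $K^{-C}$-flat on every subsquare of $Q$ that is not contained in the exceptional subset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
We continue from Subsection~\ref{ss:reduction}, with $U=(u_k)_{k\geq1}$ and $\lambda=\log(M/\gamma)$. Decreasing $\gamma$ by a fixed factor, we may assume that $\lambda$ exceeds any given constant. By \eqref{eq:DG},
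\begin{equation}\label{eq:uk}
\norm{u_k}_{C^\alpha(B_R)}\leq CM2^{-k},\qquad k\geq1.
\end{equation}

\emph{Step 1.} Let $\delta=\e^{-3\lambda}$ and $x\in B_1$. Apply Proposition~\ref{prop:sys} to $U(x+\frac{R+1}2\,\cdot)$ with $\tau=\lceil M\lambda^5\rceil$. By \eqref{eq:case} the last term is absorbed, and we get $\norm{U}_{B(x,\delta)}\geq\exp(-CM\lambda^6)$.

\emph{Step 2.} Let $t=\exp(-M\lambda^9)$. We show that $X_0=\{x\in X:|U(x)|<t\}$ has measure less than $\gamma/2$. Otherwise there is $x\in X_0$ with $|X_0\cap B(x,\delta)|\geq c\gamma\delta^2$. For a suitable $C$, the sequence $U'=U(x+\delta\,\cdot)/(CM)$ satisfies $|U'|\leq1$ and $|\cL U'|\leq M\delta^2|U'|$ on $B_R$, and $\sup_{B_1}|U'|\geq\exp(-M\lambda^7)$.

Apply Lemma~\ref{lem:proj} to $U'$ with $T=t^{-4}$. With positive probability the random function $u$ satisfies in addition $[u]_R\leq C$, $\sup_{B_1}|u|\geq c\exp(-M\lambda^7)$, and $|u|\leq Ct$ on a subset of $B_1$ of measure $c\gamma$. Since $M\delta^2\log^4T\leq1$, Proposition~\ref{prop:remez} applies with $\tau=\lceil M\lambda^7\rceil$. It yields
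\[
c\exp(-M\lambda^7)\leq CM\lambda^9\bigl(\exp(CM\lambda^8-M\lambda^9/4)+3^{-M\lambda^7}\bigr),
\]
which is false for large $\lambda$.

\emph{Step 3.} Let $n=\lceil2M\lambda^9\rceil$ and $K=\e^{3\lambda}$, so that $n^2\lambda/(\gamma K)$ is as small as we please. By Step~2 and \eqref{eq:uk}, there is $k\leq n$ such that $|u_k|\geq t^2$ on a subset of $X$ of measure $\gamma/(2n)$. By \eqref{eq:uk} there is then a square in $\L_1$ of side at least $t^C$ on which $u_k$ is $t^2$-flat and in which $X$ has density at least $\gamma/(2n)$.

Suppose that $i\geq2$ and that $u_i$ is $a$-flat, with constant $b$, on a square with center $x$ and side $r$. The function $u=-2u_{i-1}(x+r\,\cdot)/(Mr^2b)$ satisfies $1\leq\cL u\leq3$ and $|u|\leq C/(r^2a)$. If this bound is at most $\e^K$, Lemma~\ref{lem:flat} provides a subsquare of side at least $K^{-C}r$ on which $u_{i-1}$ is $K^{-C}r^2a$-flat and in which the density of $X$ has dropped by at most $1/K$.

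During at most $n$ such steps we have $r\geq\exp(-Cn\lambda)$ and $a\geq\exp(-Cn^2\lambda)$. So the condition $C/(r^2a)\leq\e^K$ always holds, and the density stays above $\gamma/(4n)$. We arrive at a subset of $X$ of measure at least $\exp(-Cn\lambda)$ on which $|u_1|\geq\exp(-Cn^2\lambda)$. Corollary~\ref{cor:grad}(a) gives $\norm{\grad u_0}_X\geq\exp(-Cn^2\lambda)\geq\exp(-M^2\lambda^{20})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

Eigenfunctions of Grushin operators concentrate near the singular line, see \cite{BCG14}. We transplant this effect to a uniformly elliptic operator. Let $b=2-1/\beta\in(0,1)$. In this section constants depend only on $\beta$, and $f\approx g$ means that $f/g$ lies between two positive constants.

\emph{Step 1: the coordinates.} Romney and Vellis \cite{RV17} prove that the Grushin plane with metric $\mathrm dx_1^2+|x_1|^{-2a}\mathrm dx_2^2$ is bi-Lipschitz homeomorphic to $\RR^2$ for $0\leq a<1$. For $b=2a/(1+a)$, the substitution $x=x_2$, $y=x_1|x_1|^a/(1+a)$ turns this metric into a constant multiple of $|y|^{-b}(\mathrm dx^2+\mathrm dy^2)$.

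In this metric the boundary of $\mathcal R=(0,\pi)\times(-1,1)$ is a bi-Lipschitz circle. Indeed, its vertical sides are geodesics, and away from $y=0$ the metric is locally equivalent to the Euclidean one. By Tukia's theorem \cite{Tuk80}, every bi-Lipschitz embedding of a circle in the plane extends to a bi-Lipschitz homeomorphism of the plane. Hence there is a bi-Lipschitz map $\Phi$ from $\mathcal R$, with the Grushin distance, onto $\L_1$. Both singular values of $D\Phi$ are $\approx|y|^{-b/2}$. The image of $\{y=0\}$ has dimension $2\beta<2$ and is a null set.

For large $n\in\NN$ put $E_n=n^{2-b}$ and $\Phi_n=\Phi(\cdot/n)$ on $n\mathcal R$. Then
\begin{equation}\label{eq:W}
W:=E_n|\det D\Phi_n|\approx|y|^{-b}.
\end{equation}
Define
\[
f(y)=\int_y^n\min\{s,1\}^{1-b}\e^{-s}\dd s,\qquad u(x,y)=f(|y|)\sin x .
\]
We look for a vector field $F$ with $-\div F=Wu$, $F_1\approx\partial_xu$ and $F_2\approx\partial_yu$. We work in $y>0$; the lower half is treated in the same way.

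\emph{Step 2: balancing.} Let $I=(x_I-\pi/2,x_I+\pi/2)\subset(0,n\pi)$ with $x_I\in\pi\ZZ$. We first arrange that
\begin{equation}\label{eq:balance}
\int_I\int_0^nW(x,y)f(y)\sin x\dd y\dd x=0 .
\end{equation}
For small $\eps>0$ and $|t|\leq1-\eps$, let $h_t(\cdot,y)$ be the increasing bijection of $I$ that sends $x_I+t\min\{y/\eps,1\}\pi/2$ to $x_I$ and is affine on either side of this point. Consider $\iint Wf\sin h_t$. For $t=1-\eps$, the region to the left of the break point contributes at least $c$ in modulus, and the remaining region at most $C\eps^{1-b}$. For $t=-1+\eps$ the roles are reversed. So for a fixed small $\eps$ the integral changes sign, and it vanishes for some $t$.

The maps $(x,y)\mapsto(h_t(x,y),y)$ so obtained fix $\{y=0\}$ and the lines over the endpoints of $I$. Extended by the identity, they form a homeomorphism of $n\mathcal R$ that preserves $y$ and is bi-Lipschitz uniformly in $n$. Composing $\Phi_n$ with its inverse gives \eqref{eq:balance}. This preserves \eqref{eq:W} and the comparability of the two singular values.

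\emph{Step 3: the vector field.} Put
\[
m(x)=\int_0^nW(x,y)f(y)\dd y\approx1,\qquad g(x)=-\int_{\pi/2}^xm(s)\sin s\dd s .
\]
By \eqref{eq:balance}, $g$ vanishes at every zero of the cosine. The sine has constant sign within distance $\pi/2$ of such a zero, so $g\approx\cos x$.

Let $T\geq1$, $0<\kappa\leq1/4$ and $n\geq T+2$. Put $k=\kappa f$ on $(0,T)$ and $k=\Gamma f$ on $(T,n)$, where $\Gamma$ is determined by $\int_0^nk=1-\e^{-n}$. Then $\e^T/2\leq\Gamma\leq C\e^T$. Fix $T$ so large that $m\Gamma\geq2W$ for $y\geq T$, and then $\kappa$ so small that $m\kappa\leq W/2$ for $y\leq T$. Let $q(x,y)=\int_0^y(Wf-mk)\dd s$. For $y\leq T$ we have $q\approx y^{1-b}$. For $y\geq T$ we have $f=\e^{-y}-\e^{-n}$ and
\[
q=m\e^{-n}+\int_y^n(m\Gamma-W)f\dd s\approx\e^{-y}-(n-y)\e^{-n}\approx\e^{-y}.
\]
Thus $q\approx-f'$ and $k\approx f$, and $F=(gk,-q\sin x)$ has the required properties. Since $F_2=0$ at $y=0$, the equation $-\div F=Wu$ holds across this line.

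\emph{Step 4: the operator.} We have $F=G\grad u$ with a diagonal matrix $G$ whose entries are $\approx1$. Set
\[
\psi_n=u\circ\Phi_n^{-1},\qquad A_n\circ\Phi_n=|\det D\Phi_n|^{-1}D\Phi_n\,G\,D\Phi_n^T .
\]
Then $A_n$ satisfies \eqref{eq:ellip} uniformly in $n$, and $\psi_n$ is Lipschitz and vanishes on $\partial\L_1$. For $\eta\in C_c^\infty(\L_1)$, the function $\eta\circ\Phi_n$ is continuous and has gradient $O(|y|^{-b/2})$ off $y=0$, so it lies in $H_0^1(n\mathcal R)$. Changing variables,
\[
\int\grad\eta\cdot A_n\grad\psi_n=\int F\cdot\grad(\eta\circ\Phi_n)=\int Wu\,(\eta\circ\Phi_n)=E_n\int\eta\,\psi_n .
\]
So $\psi_n$ is an eigenfunction. Let $B$ be a disc in $\Phi(\mathcal R\cap\{y>1/2\})$. The Dirichlet integrals of $u$ and $\psi_n$ over corresponding sets are comparable. Hence $\norm{\grad\psi_n}_B^2\leq Cn\e^{-n}$ and $\norm{\grad\psi_n}_{\L_1}^2\geq cn$. Since $n=E_n^\beta$, the theorem follows.\qed

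\section{Proof of Theorem~\ref{thm:lip}}\label{sec:lip}

Constants now depend on $d$, $\theta$ and $\theta_{\mathrm{Lip}}$. Following \cite{JL99,BM23} we add one variable. Let $\Omega=\L_L\times\RR$ and $\mathbb A=A\oplus1$, and call $v$ a \emph{solution} if $\div\mathbb A\grad v=0$. We use two known results, valid for any symmetric matrix function $\mathbb A$ on a subset of $\RR^{d+1}$ that satisfies \eqref{eq:ellip} and \eqref{eq:lip}.

\begin{theorem}[{see \cite[Theorem~5.1]{LM18}}]\label{thm:LM}
There is $\sigma=\sigma(d)\in(0,d)$ with the following property. If $v$ is a solution in $B_2\subset\RR^{d+1}$ and $X\subset B_1$ has $\sigma$-dimensional Hausdorff content at least $m>0$, then
\[
\sup_{B_1}|\grad v|\leq C\bigl(\sup_X|\grad v|\bigr)^\alpha\bigl(\sup_{B_2}|\grad v|\bigr)^{1-\alpha},
\]
where $C$ and $\alpha\in(0,1)$ depend in addition on $m$.
\end{theorem}

\begin{theorem}[{see \cite[Section~3.1]{ZZ23}}]\label{thm:ZZ}
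Let $D$ be a Lipschitz domain with outer normal $n$. Let $0\in D$, $\mathbb A(0)=\Id$, $s\leq1$, and $n\cdot\mathbb A(x)x\geq0$ almost everywhere on $\partial D\cap B_{2s}$. If $v$ is a solution in $D\cap B_{2s}$ that vanishes on $\partial D\cap B_{2s}$, then
\[
\norm{v}_{D\cap B_s}\leq C\norm{v}_{D\cap B_r}^\kappa\norm{v}_{D\cap B_{2s}}^{1-\kappa}\quad\text{for }r\leq s/2,\qquad\kappa=c/\log(s/r).
\]
\end{theorem}

The sign condition can be achieved by a change of variables in the spirit of \cite{AE97}. This is what replaces (Dir).

\begin{lemma}\label{lem:three}
There are $s_0,C_3>0$ such that the following holds for $z\in\Omega$ and $0<2r\leq s\leq s_0$. If $v$ is a solution in $\Omega\cap B(z,C_3s)$ that vanishes on $\partial\Omega\cap B(z,C_3s)$, then
\[
\norm{v}_{\Omega\cap B(z,s)}\leq C\norm{v}_{\Omega\cap B(z,r)}^\kappa\norm{v}_{\Omega\cap B(z,C_3s)}^{1-\kappa},\qquad\kappa=c/\log(s/r).
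\]
\end{lemma}

\begin{proof}
After an affine map, $z=0$, $\mathbb A(0)=\Id$, and $\Omega$ is a convex polyhedron, so that $x\cdot n\geq0$ on $\partial\Omega$. A small ball around $0$ meets no two opposite faces. Hence there is a vector $e$ with $|e|\leq C$ and $e\cdot n\leq-1$ on all the faces that it meets. Substitute $x=\Psi(y)=y+\Gamma|y|^2e$. The new matrix is $\det D\Psi\cdot D\Psi^{-1}\mathbb A\,D\Psi^{-T}$, which is Lipschitz and equals $\Id$ at $0$. The new normal is a positive multiple of $D\Psi^Tn$, and $D\Psi^{-T}y=y/(1+2\Gamma e\cdot y)$. So the quantity in the sign condition is a positive multiple of
\[
n\cdot\mathbb A(x)y\geq n\cdot x-\Gamma|y|^2e\cdot n-C|y|^2\geq(\Gamma-C)|y|^2 .
\]
Here $C$ is independent of $\Gamma$ as long as $\Gamma|y|$ is small. Fix $\Gamma$ large and then $s_0$ small, and apply Theorem~\ref{thm:ZZ}. Both substitutions distort distances by bounded factors.
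\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Normalize $\fh(\psi,\psi)=1$ and put $Y(\cdot,t)=\cosh(t\sqrt H)\psi$. Both $Y$ and $\partial_tY$ are solutions in $\Omega$ that vanish on $\partial\Omega$, and $\grad Y(x,0)=(\grad\psi(x),0)$. For $j\in\cJ_L$ let
\[
a_j=\norm{\grad\psi}_{S\cap\L_1(j)},\qquad b_j=\norm{\grad Y}_{\Omega\cap(\L_6(j)\times(-3,3))}.
\]
By the spectral theorem $\sum_jb_j^2\leq C\e^{6\sqrt E}$.

\emph{Step 1.} Let $X$ consist of those $x\in S\cap\L_1(j)$ that satisfy $|\grad\psi(x)|\leq2a_j/\sqrt\gamma$ and have distance at least $\gamma/(8d)$ from $\partial\L_1(j)$. Then $|X|\geq\gamma/2$. Among all dyadic cubes $Q$ of side $r\leq c\gamma$, choose one that maximizes $|X\cap Q|r^{-\sigma}$. The maximum is at least $\gamma^C$ and at most $r^{d-\sigma}$, so $r\geq\gamma^C$. By maximality and the mass distribution principle, $X\cap Q$ has $\sigma$-dimensional content at least $cr^\sigma$. Apply Theorem~\ref{thm:LM}, rescaled, to $(X\cap Q)\times\{0\}$, and use the interior gradient estimate. We obtain a ball $D_j\subset\L_1(j)\times(-1,1)$ of radius at least $\gamma^C$ with
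\[
\sup_{D_j}|\grad Y|\leq\gamma^{-C}a_j^\alpha b_j^{1-\alpha}.
\]

\emph{Step 2.} Apply Lemma~\ref{lem:three} to $\partial_tY$, first around $D_j$ and then along chains of boundedly many balls of a fixed radius. With $\kappa=c/\log(1/\gamma)$ this gives
\[
\norm{\partial_tY}_{\Omega\cap(\L_2(j)\times(-1,1))}\leq Ca_j^\kappa b_j^{1-\kappa}.
\]
The cubes $\L_2(j)$ cover $\L_L$, and $\sqrt\mu\,|\sinh(t\sqrt\mu)|\geq|t|\mu$ for $\mu\geq0$. Summing squares with H\"older's inequality, we get
\begin{equation}\label{eq:Hpsi}
\norm{H\psi}_{\L_L}\leq C\e^{3\sqrt E}\norm{\grad\psi}_S^\kappa .
\end{equation}

\emph{Step 3.} Let $L\geq2$, and let $\L'$ be the set of points of $\L_L$ at distance more than $h$ from $\partial\L_L$. Meyers' estimate \cite{Mey63}, which needs only \eqref{eq:ellip}, bounds the $L^p(\L_2(j))$-norm of the gradient of the reflected function by $C(\norm{\grad\psi}_{\L_4(j)}+\norm{H\psi}_{\L_4(j)})$ for some $p>2$. Hence $\norm{\grad\psi}_{\L_L\setminus\L'}\leq Ch^c(1+\norm{H\psi}_{\L_L})$. For a fixed small $h$ we obtain
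\begin{equation}\label{eq:inner}
1\leq C\bigl(\norm{\grad\psi}_{\L'}+\norm{H\psi}_{\L_L}\bigr).
\end{equation}
For $L=1$ this holds with $\L'=\emptyset$, by Poincar\'e's inequality.

Suppose that $\L_2(j)\subset\L_L$, and let $v=Y-Y(z_j)$, where $z_j$ is the center of $D_j$. By the interior gradient estimate, $|v|\leq Cb_j$ at all points of $\L_5(j)\times(-2,2)$ that lie in $\Omega$ at distance more than $h/2$ from $\partial\Omega$. Repeat Step~2 for $v$, using only balls in this convex set, and apply the interior gradient estimate once more. After decreasing $c$ in the definition of $\kappa$, we get $\norm{\grad\psi}_{\L'\cap\L_4(j)}\leq Ca_j^\kappa b_j^{1-\kappa}$. These cubes $\L_4(j)$ cover $\L_L$, so $\norm{\grad\psi}_{\L'}$ also obeys the bound \eqref{eq:Hpsi}. Now \eqref{eq:inner} gives $1\leq C\e^{3\sqrt E}\norm{\grad\psi}_S^\kappa$, which is the assertion.
\end{proof}

\section{Application: a Wegner estimate}\label{sec:app}

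We consider the alloy-type model of \cite{DV}. Let $A$ satisfy \eqref{eq:ellip} on $\RR^d$, and let
\[
A_\omega=A+\sum_{j\in\ZZ^d}\omega_ju_j\Id,\qquad C_-\indic_{B(z_j,\delta_-)}\leq u_j\leq C_+\indic_{B(z_j,\delta_+)},
\]
where $C_\pm,\delta_\pm>0$ and $B(z_j,\delta_-)\subset\L_1(j)$. The $\omega_j$ are independent with values in $[0,m]$, and $s(\eps)=\sup_{j,a}\PP(\omega_j\in[a,a+\eps])$. If $d\neq2$, we assume that $A$ and the $u_j$ are uniformly Lipschitz continuous. For $d=2$ they need only be measurable.

The Wegner estimate in \cite{DV} is quadratic in the volume, and for measurable coefficients it is restricted to small energies. We remove the first limitation, and in the plane also the second.

\begin{theorem}\label{thm:wegner}
For each $E_+>0$ there is $C_W$, depending only on $E_+$ and the parameters of the model, such that for all $L\in\NN$ and $0<2\eps\leq E\leq E_+$,
\[
\EE\Tr\indic_{[E-\eps,E+\eps]}\bigl(H^L(A_\omega)\bigr)\leq C_W\,s(\eps/E)\,L^d .
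\]
\end{theorem}

\begin{proof}
We first reduce the observation to finitely many functionals per cell. Let $\psi$ be an eigenfunction with eigenvalue at most $2E_+$, and let $c_j$ be its mean over $D_j=B(z_j,\delta_-)$. Apply Theorem~\ref{thm:ef} or~\ref{thm:lip} to the union of the balls $B(z_j,\delta_-/2)$, $j\in\cJ_L$. With Caccioppoli's inequality this gives
\[
\norm{\grad\psi}_{\L_L}^2\leq C\sum_j\norm{\psi-c_j}_{D_j}\bigl(\norm{\psi-c_j}_{D_j}+\norm{H\psi}_{D_j}\bigr).
\]
As $\norm{H\psi}_{\L_L}\leq C\norm{\grad\psi}_{\L_L}$, it follows that $\norm{\grad\psi}_{\L_L}^2\leq C\sum_j\norm{\psi-c_j}_{D_j}^2$.

Let $\mu_1\leq\mu_2\leq\dots$ be the positive Neumann eigenvalues of the Laplacian on $D_j$. Let $F_{j,i}$ be the normalized gradients of the corresponding eigenfunctions, extended by zero. They are orthonormal, and $\norm{\psi-c_j}_{D_j}^2=\sum_i\mu_i^{-1}|\langle F_{j,i},\grad\psi\rangle|^2$. Since $\mu_i\to\infty$, the terms with $i$ beyond a fixed $i_0$ can be absorbed. If $\psi_n$ are orthonormal eigenfunctions for the eigenvalues in $I=[E-\eps,E+\eps]$, we conclude that
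\begin{equation}\label{eq:trace}
\Tr\indic_I(H^L(A_\omega))\leq\frac CE\sum_{j\in\cJ_L}\sum_{i\leq i_0}\sum_n|\langle F_{j,i},\grad\psi_n\rangle|^2 .
\end{equation}

The rest is spectral averaging, cf.\ \cite{CHK07}. Fix $j,i$ and all variables except $t=\omega_j$, and write $H_t$ for the operator. Put $G=u_j^{1/2}\grad$ and $\phi=C_-^{1/2}u_j^{-1/2}F_{j,i}$, so that $\norm{\phi}\leq1$. Let $y(t)=(H_t-E-\mathrm i\eps)^{-1}G^*\phi\in H_0^1(\L_L)$. By Bessel's inequality, the innermost sum in \eqref{eq:trace} is at most $C\eps^2\norm{y(t)}^2$.

By the Lax--Milgram lemma, $y(t)$ is defined and holomorphic in a neighborhood of $\{\Im t<0\}\cup[0,\infty)$. On this set $f(t)=\langle\phi,Gy(t)\rangle$ satisfies
\[
\Im f=\eps\norm{y}^2+|\Im t|\,\norm{Gy}^2\geq|\Im t|\,|f|^2 .
\]
So $0\leq\Im f\leq1/|\Im t|$ in the lower half-plane. The Herglotz representation and Fatou's lemma give $\eps\int_0^\infty\norm{y(t)}^2\dd t\leq\pi$.

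Put $p(t)=\norm{\grad y(t)}^2+E\norm{y(t)}^2$. The equation for $y$ implies $p\leq C(1+E\norm{y}^2)$, and hence $\int_0^{m+1}p\leq CE/\eps$. For $\mu\geq0$ we have $(\mu+E)/|\mu-E-\mathrm i\eps|\leq CE/\eps$. The resolvent identity therefore shows that $p(t)\leq Cp(t')$ if $t,t'\in[0,m+1]$ and $|t-t'|\leq\eps/E$. Dividing $[0,m]$ into intervals of this length, we obtain
\[
\EE\,\eps^2\norm{y(\omega_j)}^2\leq\frac{\eps^2}E\,\EE\,p(\omega_j)\leq C\frac{\eps^2}E\,s(\eps/E)\,\frac{E^2}{\eps^2}=CE\,s(\eps/E).
\]
Inserting this in \eqref{eq:trace} completes the proof.
\end{proof}

\end{document}
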